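\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Resampling Pandora's Boxes:\\
A Short Proof that One Index Earns Half the Revenue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller charges for inspections of independent random alternatives, and a
buyer searches among them using Weitzman's index rule. Chawla, Christou, Dang
and Huang proved that prices giving all alternatives the same index can earn a
quarter of the optimal revenue. We give a shorter proof, which shows that they
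can earn half. It consists of one telescoping sum and the observation that the
buyer selects at most one alternative. The same argument improves the
approximation factor from $4$ to $2$ for seller costs and outside options, and
for uniform and partition matroids.
\end{abstract}

\section{Introduction}

Consider a collector who will buy one of several paintings and can pay an
appraiser to learn what each is worth. She orders appraisals one at a time and
stops when another is no longer worth its fee. The appraiser would like her to
pay a lot for each report and also to keep searching. How much does he lose by
following a simple pricing rule?

\paragraph{The Pandora's Box Pricing problem.}
\citet{CCDH26} formalized this question. There are $n$ alternatives with
independent values $X_1,\dots,X_n$, and the seller charges $p_i$ to reveal
$X_i$. The price determines an \emph{index} $g_i$ through
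$p_i=\E[(X_i-g_i)^+]$. The buyer works down the list of indices until she holds
a value that beats the next one. The main theorem of \citet[Theorem~3]{CCDH26}
states that some \emph{uniform-index} pricing, in which all the $g_i$ are
equal, is a $4$-approximation to the optimal revenue.

\subsection{Our results}

A small example shows the idea. Take ten alternatives, each worth $1$ with
probability $0.1$ and $0$ otherwise, and give each the index $0$. The ten
prices add up to $1$. A single buyer pays less than this on average, since she
leaves at the first value above the index. Now imagine that whenever a buyer
leaves, a new one takes over the unopened alternatives. Then all ten prices are
paid, and the expected number of buyers is at most $1+10\cdot 0.1=2$.

The same count works in general. Run the buyer under an arbitrary pricing, take
the alternatives she inspected, and lower their indices to the last index she
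reached. This only raises their prices. Now redraw their values and sell them
all again, replacing each buyer who leaves. A fresh value causes a departure
only if the \emph{original} buyer would have selected it, had she seen it in
place of the old one. She selects only one alternative, so there is at most one
departure in expectation. Thus two uniform-index buyers, on average, pay the
original bill.

\begin{inftheorem}
In every instance, some uniform-index pricing earns at least half of the
optimal revenue (Theorem~\ref{thm:main}). For finitely supported values, it can
be found in polynomial time (Corollary~\ref{cor:compute}).
\end{inftheorem}

\subsection{Extensions}

\citet{CCDH26} also obtain the factor $4$ when the seller pays to produce each
report and the buyer has an outside option, and when the buyer selects several
alternatives under a uniform or partition matroid. Small changes to our proof
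give the factor $2$ in these settings (Theorems~\ref{thm:costs}
and~\ref{thm:matroid}).

\subsection{Related Work}

To our knowledge, the only earlier proof is that of \citet{CCDH26}. It takes an
optimal pricing and cuts the inspection order where the probability of
inspection falls below $1/2$. The two parts of the revenue are then estimated
separately from a product formula. The part after the cut is compared with the
optimum itself, the part before it is compared with a uniform index, and each
comparison costs a factor of $2$. We keep their step of lowering the indices of
a prefix to its last index. We do not need the cut, the product formula or the
comparison with the optimum. The algorithm in Section~\ref{sec:compute} is
theirs, and we reprove its correctness to be self-contained.

Both of our steps have relatives among prophet inequalities.
Inequality~\eqref{eq:bill} is a form of the threshold bound of \citet{SC84} for
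two-point variables. Independent copies of the values are used to define
thresholds by \citet{KW12}, and \citet{RWW20} take the threshold directly from
one independent sample. We use none of these results as a black box.

The buyer's problem was solved by \citet{W79}, and its matroid version by
\citet{S18}. \citet{ZLW26} continue the study of the seller's problem when the
buyer may select an alternative without inspecting it, a variant that we do not
consider.

\subsection{Organization}

Section~\ref{sec:prelim} states the model. Section~\ref{sec:main} contains the
whole proof of the main theorem. Section~\ref{sec:ext} gives the extensions,
and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We use the model of \citet{CCDH26}. The values $X_1,\dots,X_n$ are independent
and nonnegative, with finite means.

\paragraph{Prices and Indices.}
Write
\[
p_i(g)=\E[(X_i-g)^+],\qquad q_i(g)=\Pr[X_i>g].
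\]
The function $p_i(\cdot)$ is non-increasing. The index of alternative $i$ at
price $p_i$ is the solution $g_i$ of $p_i(g_i)=p_i$.\footnote{A free
alternative has index equal to the top of its support. This may be $\infty$,
and we set $p_i(\infty)=q_i(\infty)=0$. Under the prices $\vec p(g)$ defined
below, a free alternative has $X_i\le g$ almost surely. It neither earns
revenue nor stops the search, so we may treat its index as $g$.}

\paragraph{The Buyer's Problem.}
Number the alternatives so that $g_1\ge\dots\ge g_n$. The buyer follows the
rule of \citet{W79}: she proceeds in this order, and
\begin{equation}\label{eq:rule}
\text{she inspects } i
\quad\Longleftrightarrow\quad
g_i\ge 0\ \text{ and }\ X_j\le g_i\ \text{ for all } j<i.
\end{equation}
The inspected alternatives form a prefix of the order. She pays for each of
them and selects one of highest value.

\paragraph{The Seller's Problem.}
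Ties between indices are resolved in the seller's favor.

\begin{definition}[Revenue]
$\Rev(\vec p)$ is the buyer's expected total payment under the prices $\vec p$,
maximized over the orders in which the indices are non-increasing. The optimal
revenue is $\OPT=\sup_{\vec p}\Rev(\vec p)$.
\end{definition}

\begin{definition}[Uniform-Index Prices]
Let $\vec p(g)=(p_1(g),\dots,p_n(g))$. The best uniform-index revenue is
$U=\max_g\Rev(\vec p(g))$.\footnote{The maximum exists. The revenue is zero for
$g<0$ and tends to zero as $g\to\infty$. It is upper semicontinuous because, in
each of the finitely many orders, the prices are continuous in $g$ and the
inspection probabilities are non-decreasing and right-continuous.}
\end{definition}

Under $\vec p(g)$ all indices are tied, so \emph{every} inspection order yields
an expected payment of at most $U$.

\section{Approximate Optimality of a Uniform Index}\label{sec:main}

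\begin{theorem}\label{thm:main}
Every instance satisfies $\OPT\le 2\cdot\max_g\Rev(\vec p(g))$.
\end{theorem}

\begin{proof}
Fix any prices $\vec p$ and number the alternatives in the buyer's order. We
may assume $g_1\ge0$, since otherwise she pays nothing.

For $g\ge0$, let $r_k$ be the expected payment for alternatives $1,\dots,k$
under $\vec p(g)$ when the order begins $k,k-1,\dots,1$. Then $r_0=0$ and
$r_k\le U$. The buyer pays $p_k(g)$ and moves on unless $X_k>g$, so
\[
r_k=p_k(g)+(1-q_k(g))\,r_{k-1}\ \ge\ r_{k-1}+p_k(g)-U q_k(g).
\]
Telescoping gives, for every $k$ and every $g\ge0$,
\begin{equation}\label{eq:bill}
\sum_{i\le k}p_i(g)\ \le\ U+U\sum_{i\le k}q_i(g).
\end{equation}

Let $K$ be the (random) last alternative inspected under $\vec p$. The buyer
pays $\sum_{i\le K}p_i(g_i)\le\sum_{i\le K}p_i(g_K)$. Apply \eqref{eq:bill}
with $k=K$ and $g=g_K$, and take expectations. With $X'$ an independent copy of
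the value vector, this reads
\begin{equation}\label{eq:copy}
\Rev(\vec p)\ \le\ U+U\sum_{i=1}^n\Pr[\,i\le K\text{ and }X_i'>g_K\,].
\end{equation}

Suppose that $i\le K$ and $X_i'>g_K$, and rerun the search with $X_i'$ in place
of $X_i$. The buyer still reaches $i$, and afterwards inspects nothing of index
at most $g_K$. So every other alternative she inspects precedes $K$, and has
value at most $g_K$ because the original search reached $K$. Hence she selects
$i$. The rerun has the same distribution as the original search, so the $i$-th
probability in \eqref{eq:copy} is at most $\Pr[\text{the buyer selects }i]$.
These probabilities sum to at most $1$, and thus $\Rev(\vec p)\le2U$.
\end{proof}

\subsection{Computational Considerations}\label{sec:compute}

\begin{corollary}\label{cor:compute}
If the distributions have finite supports and are given explicitly, a
uniform-index pricing with revenue at least $\OPT/2$ can be computed in
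polynomial time.
\end{corollary}

\begin{proof}
Rounding $g\ge0$ down to the nearest point of
$\{0\}\cup\bigcup_i\operatorname{supp}(X_i)$ changes no inspection probability
and lowers no price. So it suffices to evaluate $\Rev(\vec p(g))$ at these
points.

Fix $g$. Ignore the alternatives with $q_i(g)=0$, and give each of the others
the weight $w_i=p_i(g)/q_i(g)$. In any order, the expected payment for $i$ is
\[
w_i\cdot q_i(g)\prod_{j\text{ before }i}(1-q_j(g)).
\]
The revenue is therefore the expected weight of the first alternative whose
value exceeds $g$, counted as zero if there is none. Sorting by decreasing
weight maximizes this in every realization, and summing the displayed terms in
that order gives $\Rev(\vec p(g))$.
\end{proof}

\section{Costly Reports and Multiple Selections}\label{sec:ext}

We now adapt the proof to two more general models of \citet{CCDH26}.

\subsection{Seller Costs and Outside Options}

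Here each inspection of $i$ costs the seller $c_i\ge0$, and revenue is measured
net of costs. The buyer has an outside option $y\ge0$, so the condition
$g_i\ge0$ in \eqref{eq:rule} becomes $g_i\ge y$. The seller can withhold an
alternative by pricing it at $\infty$.

\begin{theorem}\label{thm:costs}
Let $U$ be the supremum of the net revenue over pricings that give one index
$g\ge y$ to a subset of the alternatives and withhold the rest. Then
$\OPT\le2U$. For finite supports, a pricing that attains $U$ can be computed in
polynomial time.
\end{theorem}

\begin{proof}
Withholding everything shows that $U\ge0$. For $g\ge y$, let $r_k\le U$ be the
net revenue from offering only $k,k-1,\dots,1$, in this order, at index $g$.
The recurrence for $r_k$, and hence \eqref{eq:bill}, holds with $p_i(g)-c_i$ in
place of $p_i(g)$. The rest of the proof of Theorem~\ref{thm:main} is
unchanged, since a value $X_i'>g_K\ge y$ also beats the outside option.

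For the computation, follow Corollary~\ref{cor:compute}. It suffices to try
$g=y$ and the support points above $y$. Withhold the alternatives with
$q_i(g)=0$, and give the others the weights $w_i=(p_i(g)-c_i)/q_i(g)$. Net
revenue is the expected weight of the first offered alternative to exceed $g$.
It is maximized by offering those of positive weight, in decreasing order of
weight.
\end{proof}

\subsection{Matroid Selection}

Return to zero costs and no outside option, and let the buyer select up to $m$
alternatives. Her rule \citep{S18,CCDH26} is to inspect $i$ exactly when
$g_i\ge0$ and fewer than $m$ of $X_1,\dots,X_{i-1}$ exceed $g_i$. She again
inspects a prefix. She selects its $m$ best values, or all of them if there are
fewer than $m$.

\begin{theorem}\label{thm:matroid}
If the buyer selects up to $m$ alternatives, then
$\OPT\le2\cdot\max_g\Rev(\vec p(g))$. For finite supports, the best $g$ can be
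computed in polynomial time.
\end{theorem}

\begin{proof}
Define $U$, $K$ and $X'$ as before, now for this buyer. For $0\le s\le m$, let
$r_k^s\le U$ be the expected payment for $k,k-1,\dots,1$ under $\vec p(g)$ by a
buyer who leaves once she has seen $s$ values above $g$. Then $r_k^0=r_0^s=0$,
and for $k,s\ge1$,
\[
r_k^s=r_{k-1}^s+p_k(g)-q_k(g)\,\bigl(r_{k-1}^s-r_{k-1}^{s-1}\bigr).
\]
The average $r_k=\frac1m\sum_{s=1}^m r_k^s\le U$ therefore satisfies
$r_k\ge r_{k-1}+p_k(g)-\frac Um q_k(g)$. As in Theorem~\ref{thm:main}, we obtain
\[
\Rev(\vec p)\ \le\ U+\frac Um\sum_{i=1}^n\Pr[\,i\le K\text{ and }X_i'>g_K\,].
\]

Suppose that $i\le K$ and $X_i'>g_K$, and rerun the search with $X_i'$ in place
of $X_i$. The buyer still reaches $i$. She does not go past $K$, because the
replacement cannot reduce the number of values above any later index. Moreover,
at most $m$ of the values she sees exceed $g_K$. Indeed, if she reaches $K$,
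then at most $m-1$ of the values before $K$ do. If she stops sooner, she sees
only values before $K$, of which at most $m-1$ exceeded $g_K$ originally and at
most one has changed. Hence she selects $i$. The selection probabilities sum to
at most $m$, so $\Rev(\vec p)\le2U$.

For the computation, use the candidate indices and weights of
Corollary~\ref{cor:compute}. Revenue is now the expected total weight of the
first $m$ alternatives to exceed $g$ (or of all of them, if there are fewer),
so decreasing weight is again the best order. Each inspection probability is
the probability that a sum of independent Bernoulli variables is less than $m$,
which is computed by repeated convolution.
\end{proof}

Under a partition matroid, the search and the revenue split over the parts.
Applying Theorem~\ref{thm:matroid} to each part gives a $2$-approximation with
one index per part.

\section{Conclusion}\label{sec:conclusion}

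The guarantee for uniform indices follows from counting buyers: one starts the
resale, and on average at most one more is needed to finish it. We do not know
whether the resulting factor is tight. \citet{CCDH26} give an instance with
$\OPT\ge1.14\,U$, so the worst-case ratio lies between $1.14$ and $2$.

\begin{thebibliography}{9}

\bibitem[Chawla et~al.(2026)]{CCDH26}
Shuchi Chawla, Dimitris Christou, Trung Dang, and Zhiyi Huang. 2026.
Pricing Pandora's Boxes: Revenue Maximization in Sequential Information
Acquisition. arXiv:2607.23359.

\bibitem[Kleinberg and Weinberg(2012)]{KW12}
Robert Kleinberg and S.~Matthew Weinberg. 2012.
Matroid Prophet Inequalities. In \emph{Proceedings of STOC 2012}.

\bibitem[Rubinstein et~al.(2020)]{RWW20}
Aviad Rubinstein, Jack~Z. Wang, and S.~Matthew Weinberg. 2020.
Optimal Single-Choice Prophet Inequalities from Samples.
In \emph{Proceedings of ITCS 2020}. arXiv:1911.07945.

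\bibitem[Samuel-Cahn(1984)]{SC84}
Ester Samuel-Cahn. 1984.
Comparison of Threshold Stop Rules and Maximum for Independent Nonnegative
Random Variables. \emph{The Annals of Probability} 12(4), 1213--1216.

\bibitem[Singla(2018)]{S18}
Sahil Singla. 2018.
The Price of Information in Combinatorial Optimization.
In \emph{Proceedings of SODA 2018}.

\bibitem[Weitzman(1979)]{W79}
Martin~L. Weitzman. 1979.
Optimal Search for the Best Alternative. \emph{Econometrica} 47(3), 641--654.

\bibitem[Zhang et~al.(2026)]{ZLW26}
Shuo Zhang, Boyu Liu, and Zihe Wang. 2026.
Pricing Information in Search with Nonobligatory Inspection. arXiv:2610.34369.

\end{thebibliography}

\end{document}
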